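\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tow}{tow}

\title{A sharp existence criterion, uniqueness and Poisson bounds\\ for the spatial Muller's ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}

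\begin{document}
\maketitle

\begin{abstract}
The spatial Muller's ratchet is a non-monotone particle system with infinitely many types, whose birth and death rates depend on the local population size. Madeira, Ortgiese and Penington constructed it as a c\`adl\`ag process for polynomial rates and bounded initial configurations. We ask when it can be started from \emph{every} configuration with finitely many particles per deme. For arbitrary rate functions, on any graph of bounded degree, it suffices that infinity is an entrance boundary for the birth-death chain whose jump rates are the per capita rates. The process is then strong Markov and Feller, and it is pathwise unique among solutions of at most exponential growth. The condition is also necessary, both for neutral populations and whenever the birth rate is eventually at most a fixed fraction of the death rate. Among the polynomial models only the logistic one fails the condition. There the threshold for existence is a tower of exponentials whose height is the distance from the origin. For polynomial rates we also find the sharp uniqueness class, and we prove Poisson moment bounds that are uniform in the initial configuration and do not grow with time.
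\end{abstract}

\section{Introduction}

In an asexual population, a line of descent can gain deleterious mutations but cannot shed them. The resulting loss of fitness is called Muller's ratchet~\cite{Muller}. Foutel-Rodier and Etheridge~\cite{FE} proposed a spatial version in order to study such mutations during a range expansion. Particles move between neighbouring demes, and they reproduce and die at rates that depend on the size of their deme. The type of a particle, which is its number of mutations, affects its birth rate. The rates are unbounded and competition between types destroys monotonicity, so it is not clear that the model makes sense for infinitely many particles.

Madeira, Ortgiese and Penington~\cite[Theorem~2.2]{MOP} answered this question in dimension one. They assume that the per capita birth and death rates are polynomials $q_+$ and $q_-$ with $\deg q_+<\deg q_-$, and that fitness decreases to zero with the number of mutations. They show that truncated systems converge to a Feller semigroup on a space $\cS$ of configurations of subquadratic growth. When the initial deme sizes and types are bounded, they obtain a c\`adl\`ag strong Markov process which solves the martingale problem. They also prove moment bounds, which are used for a law of large numbers in~\cite{MOP2}. Their uniqueness statement concerns the limit of the truncated systems, and not the martingale problem itself.

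Our aim is to remove the restrictions on the initial configuration, on the form of the rates and on the fitnesses, as far as this is possible. Write $b(n)$ and $d(n)$ for the per capita rates in a deme of size $n$. A special case of our results is the following. If $b\le\rho d$ at large sizes for some $\rho<1$, then the process exists from every initial configuration if and only if
\[
\sum^{\infty}\frac1{d(n)}<\infty .
\]
No regularity of $b$ or $d$ is needed. For the models of~\cite{MOP}, this covers all initial configurations when $\deg q_-\ge2$. When $\deg q_-=1$, very large populations far away can make the origin explode, and we locate the growth rate at which this starts. In both cases the conclusions of~\cite[Theorem~2.2]{MOP} hold from every point of $\cS$, and the martingale problem on $\cS$ is well posed.

\medskip
\noindent\textbf{Structure of the article.} Section~\ref{sec:model} contains the model and the results, and Section~\ref{sec:disc} discusses earlier work and the proofs. We construct the process under the entrance condition in Section~\ref{sec:entrance}, prove moment estimates in Section~\ref{sec:moments}, and treat logistic rates in Section~\ref{sec:logistic}. Non-existence and non-uniqueness are proved in Section~\ref{sec:infinity}. Section~\ref{sec:S} returns to the setting of~\cite{MOP}. Two auxiliary lemmas are in the appendix.

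\medskip
\noindent\textbf{Notation.} Throughout, $G$ is an infinite connected graph with degrees at most $\Delta$ and with a root $o$. We write $|x|$ for the graph distance from $o$ to $x$, and $B_R=\{x:|x|\le R\}$. At most $\Delta^r$ vertices have $|x|=r$. We write $y\sim x$ for neighbours, and $y\simeq x$ if $y\sim x$ or $y=x$. A process $Y$ has \emph{drift at most} $g$ if $Y(t)-\int_0^tg(s)\dd s$ is a local supermartingale; lower bounds on the drift are defined likewise. The constants $c,C>0$ may change from line to line. Finally,
\[
\tow(0)=1,\qquad \tow(k+1)=e^{\tow(k)},\qquad \log^*a=\min\{k\ge0:a\le\tow(k)\}.
\]

\section{Model description and main results}\label{sec:model}

The demes are the vertices of $G$, and the types form a countable set $\mathbb K$. The state of a deme is a finitely supported function $u:\mathbb K\to\N_0$, and $\|u\|=\sum_k|u_k|$ is its size. These states form a countable discrete space $U$. We work on
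\[
\X=U^G
\]
with the product topology, so no growth condition is imposed.

Fix $\kappa>0$, functions $b,d:\N_0\to[0,\infty)$, fitnesses $s_k\in[0,1]$, and a substochastic mutation kernel $\pi$ on $\mathbb K$. When deme $x$ is in state $u$, the following events occur for each $k\in\mathbb K$.
\begin{itemize}
\item \emph{Migration}: for each $y\sim x$, a type-$k$ particle moves from $x$ to $y$ at rate $\kappa u_k$.
\item \emph{Birth}: a type-$k$ particle is added at $x$ at rate $b(\|u\|)\sum_js_ju_j\pi(j,k)$.
\item \emph{Death}: a type-$k$ particle is removed from $x$ at rate $d(\|u\|)u_k$.
\end{itemize}
The model of~\cite{MOP} has $G=L^{-1}\mathbb Z$, $\kappa=m/2$, $\mathbb K=\N_0$, $\pi(k,k)=1-\mu$ and $\pi(k,k+1)=\mu$. We call the model \emph{neutral} if $s_k\equiv1$ and $\pi$ is stochastic, and \emph{single-type} if moreover $\mathbb K$ has one element.

For an event $e$, let $c_e(\xi)$ be its rate in the configuration $\xi$, and let $v_e$ be the change that it makes. Let $(\mathcal N_e)$ be independent Poisson measures on $[0,\infty)^2$ with Lebesgue intensity, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. A \emph{solution} from $\be\in\X$ is an adapted c\`adl\`ag $\X$-valued process such that, deme by deme,
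\begin{equation}\label{eq:sde}
\eta(t)=\be+\sum_ev_e\int_{(0,t]\times[0,\infty)}\one_{\{z\le c_e(\eta(s-))\}}\,\mathcal N_e(\mathrm ds,\mathrm dz).
\end{equation}
By Lemma~\ref{lem:mp}, the laws of solutions are exactly the solutions of the local martingale problem for
\[
\mathcal L\phi(\xi)=\sum_ec_e(\xi)\big(\phi(\xi+v_e)-\phi(\xi)\big),
\]
where $\phi$ is bounded and depends on finitely many demes. We write $n_x(t)=\|\eta(t,x)\|$.

For finite $\Lambda\subset G$, the \emph{finite-volume process} $\eta^\Lambda$ solves~\eqref{eq:sde} from $\be\one_\Lambda$, using only those events that involve no deme outside $\Lambda$. Processes that we compare are always driven by the same Poisson measures. We say that $\eta^j\to\eta$ \emph{locally} if, for all $x$ and $T$,
\[
\P\big(\eta^j(t,x)=\eta(t,x)\text{ for all }t\le T\big)\to1 .
\]
A solution is \emph{tempered} if, for all $0<t_0<t_1$, there is almost surely an $A<\infty$ such that
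\[
\int_{t_0}^{t_1}n_x(t)\dd t\le e^{A(1+|x|)}\qquad\text{for all }x\in G .
\]
Since $t_0>0$, this is not a growth condition on the initial configuration.

Let $Z$ be the chain that jumps from $n\ge1$ to $n+1$ at rate $b(n)$ and to $n-1$ at rate $d(n)$. Its total rates are thus the per capita rates of the model. Let $\mathbf P_n$ be its law from $n$, and let $T_M$ be the hitting time of $M$, with $T_M=\infty$ if $Z$ explodes first.

\begin{assumption}[Entrance condition]\label{ass:E}
There is $M_0\in\N$ such that $\sup_{n>M_0}\mathbf E_n[T_{M_0}]<\infty$.
\end{assumption}

Our first result needs no other hypothesis.

\begin{theorem}\label{thm:main}
Suppose that $(b,d)$ satisfies Assumption~\ref{ass:E}.
\begin{enumerate}[(i)]
\item For every $\be\in\X$, the processes $\eta^\Lambda$ converge locally as $\Lambda\uparrow G$ to a tempered solution from $\be$. This is the only tempered solution from $\be$, both pathwise and in law.
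\item These solutions form a strong Markov process. It is Feller: $(t,\be)\mapsto\E_{\be}[\phi(\eta(t))]$ is continuous for every bounded continuous $\phi$ on $\X$.
\item For every $\lambda>0$ there is $C_\lambda$, depending only on $\lambda,b,d,\kappa,\Delta$, with the following property. Let each of $\eta,\eta'$ be a tempered solution, or a finite-volume process in a set containing $B_R$. If $\eta(0)=\eta'(0)$ on $B_R$, then
\[
\P\big(\eta(t,x)\ne\eta'(t,x)\text{ for some }t\le T\big)\le2e^{C_\lambda T-\lambda(R-|x|)} .
\]
\end{enumerate}
\end{theorem}

There is a converse. Put $s_*=\inf_ks_k\sum_j\pi(k,j)$.

\begin{theorem}\label{thm:converse}
If $(s_*b,d)$ does not satisfy Assumption~\ref{ass:E}, then there is $\be\in\X$ from which no solution exists, tempered or not.
\end{theorem}

\begin{corollary}\label{cor:iff}
\begin{enumerate}[(i)]
\item A neutral model has a solution from every $\be\in\X$ if and only if Assumption~\ref{ass:E} holds.
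\item Suppose that $\rho<1$, and that $d(n)>0$ and $b(n)\le\rho d(n)$ for $n\ge n_0$. For any fitnesses and mutation kernel, there is a solution from every $\be\in\X$ if and only if $\sum_{n\ge n_0}1/d(n)<\infty$.
\end{enumerate}
\end{corollary}

Assumption~\ref{ass:E} does not require deaths to outweigh births. By Lemma~\ref{lem:chain}(ii) it holds, for instance, when $b=d$ is a polynomial of degree at least $3$. We now turn to the rates of~\cite{MOP}.

\begin{assumption}[Polynomial rates]\label{ass:P}
We have $b(n)=q_+(n/N)$ and $d(n)=q_-(n/N)$, where $N>0$ and $q_\pm$ are polynomials, non-negative on $[0,\infty)$, with $\beta:=\deg q_-\ge1$ and $\deg q_+<\beta$.
\end{assumption}

If $\beta\ge2$, then Theorem~\ref{thm:main} applies. This includes the model of~\cite{FE} with any positive amount of cooperation. The remaining case $\beta=1$ is the logistic model. Call $g:G\to[0,\infty)$ \emph{sub-tower} if $|x|-\log^*g(x)\to\infty$ as $|x|\to\infty$.

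\begin{theorem}\label{thm:logistic}
Suppose that Assumption~\ref{ass:P} holds with $\beta=1$, and let $\be\in\X$.
\begin{enumerate}[(i)]
\item If $\|\be(\cdot)\|$ is sub-tower, then $\eta^\Lambda$ converges locally as $\Lambda\uparrow G$ to a solution from $\be$. This solution is tempered, and $x\mapsto\sup_{t\le T}n_x(t)$ is almost surely sub-tower for each $T$. It is the only solution from $\be$ with these two properties, pathwise and in law, and it is strong Markov. If $\be^j\to\be$ and $\sup_j\|\be^j(\cdot)\|$ is sub-tower, then the corresponding solutions converge locally.
\item If $\sup_x(\log^*\|\be(x)\|-|x|)=\infty$, then there is no solution from $\be$.
\item In the single-type model, there is a solution from $\be$ if and only if this supremum is finite.
\end{enumerate}
\end{theorem}

One might hope for uniqueness with no condition on the solution. This is false, even from the empty configuration, and the next result gives the exact growth rate at which uniqueness breaks down.

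\begin{theorem}\label{thm:class}
Suppose that Assumption~\ref{ass:P} holds.
\begin{enumerate}[(i)]
\item A solution is tempered if, for all $0<t_0<t_1$, almost surely
\begin{equation}\label{eq:class}
\log^+\int_{t_0}^{t_1}n_x(t)\dd t=o\big((1+\beta)^{|x|}\big)\qquad\text{as }|x|\to\infty .
\end{equation}
\item The single-type model has a non-zero solution from the empty configuration that satisfies~\eqref{eq:class} with $O$ in place of $o$.
\item If $\beta=1$, it also has a non-zero tempered solution from the empty configuration for which $\log^*\sup_{t\le T}n_x(t)-|x|$ is almost surely bounded above, for each $T$.
\end{enumerate}
\end{theorem}

Next we record what these results give in the setting of~\cite{MOP}. On $G=L^{-1}\mathbb Z$, with $|x|$ still the graph distance, put $w_x=(1+|x|/L)^{-2}$ and
\[
\cS=\Big\{\xi\in\X:\sum_xw_x\|\xi(x)\|<\infty\Big\},\qquad d_\cS(\xi,\xi')=\sum_xw_x\|\xi(x)-\xi'(x)\| .
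\]
Let $\mathscr C_*$ be the set of continuous $\phi:\cS\to\mathbb R$ which an event at $x$ changes by at most $C_\phi w_x^{1+\beta}$. The approximation $\eta^n$ of~\cite{MOP} runs in an interval $\Lambda_n\uparrow G$. Particles outside $\Lambda_n$ are frozen, and births of types above $K_n\uparrow\infty$ are suppressed.

\begin{corollary}\label{cor:S}
Suppose that $G=L^{-1}\mathbb Z$, that $\mathbb K=\N_0$ and that Assumption~\ref{ass:P} holds. For every $\be\in\cS$, the solution $\eta$ given by Theorem~\ref{thm:main} or~\ref{thm:logistic}(i) is c\`adl\`ag in $\cS$, and $\sup_{t\le T}d_\cS(\eta^n(t),\eta(t))\to0$ in probability. It is strong Markov and Feller on $\cS$. For $\phi\in\mathscr C_*$, the process
\[
\phi(\eta(t))-\phi(\be)-\int_0^t\mathcal L\phi(\eta(s))\dd s
\]
is a square-integrable martingale. No other law of a c\`adl\`ag $\cS$-valued process started at $\be$ makes all these processes local martingales.
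\end{corollary}

Our last result bounds the generating function of the deme sizes by that of independent Poisson variables.

\begin{theorem}\label{thm:poisson}
Under Assumption~\ref{ass:P}, let $\eta$ be the solution given by Theorem~\ref{thm:main} or~\ref{thm:logistic}(i), and let $\bar a=\sup_x\|\be(x)\|\in[0,\infty]$. There is a constant $C$, depending only on $q_+$ and $q_-$, such that with
\[
\varrho(t)=CN+\min\{\bar a,\,CNt^{-1/\beta}\}
\]
we have, for all $t>0$ and all finitely supported $\theta:G\to[0,\infty)$,
\begin{equation}\label{eq:poisson}
\E\Big[\prod_x(1+\theta_x)^{n_x(t)}\Big]\le\exp\Big(\varrho(t)\sum_x\theta_x\Big).
\end{equation}
In particular, $\E[n_x(t)^p]^{1/p}\le\varrho(t)+p/2$ for all $p\ge1$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The bound in~\cite[Theorem~2.3]{MOP} is $\E[n_x(t)^p]\le C_p(t)(\bar a^p+N^p)$. Theorem~\ref{thm:poisson} removes the dependence of $C_p$ on $t$, and it also applies when $\bar a=\infty$. The exponent $1/\beta$ cannot be improved. Indeed, $n_x$ dominates the pure death chain with rates $n(d(n)+\kappa\Delta)$, which needs time of order $M^{-\beta}$ to fall from $2M$ to $M$.
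\item Three situations are not settled here. First, if $\limsup b/d\ge1$ and $s_*<1$, there can be a gap between Theorems~\ref{thm:main} and~\ref{thm:converse}. Second, for logistic rates with several types, we do not treat initial data that lie between parts (i) and (ii) of Theorem~\ref{thm:logistic}. Third, we prove no existence result for non-polynomial rates that fail Assumption~\ref{ass:E}. Some of these are addressed, for bounded initial data, in~\cite[Remark~2.4]{MOP}.
\end{enumerate}
\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with the literature}

The closest earlier work is~\cite{MOP}. The classical route to particle systems with unbounded occupation numbers is a Lipschitz estimate in a weighted $\ell_1$ space; see~\cite{LS}, \cite[Chapter~13]{Chen} and~\cite{AS}. The weight restricts the growth of the initial configuration. Systems with superlinear rates have also been constructed by monotonicity, for example zero-range processes in~\cite{BRSS,AAJ}. For single-type systems with superlinear death rates, Ding, Durrett and Liggett~\cite{DDL} and Athreya and Swart~\cite{AS} showed that the process comes down from infinity. This controls the process at positive times. It does not say whether a given initial configuration is attained as $t\downarrow0$, and Theorem~\ref{thm:logistic}(ii) shows that it need not be.

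Two known phenomena lie behind our criteria. For one population with competition, Le and Pardoux~\cite{LP} study when the total length of the genealogical forest stays bounded as the initial size grows. Assumption~\ref{ass:E} is a condition of this kind. For the spatial Kingman coalescent, Angel, Berestycki and Limic~\cite{ABL} discovered that $n$ particles at one site send about $\log n$ particles to its neighbours, so that they fill a ball of radius about $\log^*n$. Their cascade is the mechanism behind Theorem~\ref{thm:logistic}.

Uniqueness is deduced from the spread of discrepancies in~\cite{MOP}, and the idea is familiar from disagreement percolation~\cite{BM}. The cut-off argument in Lemma~\ref{lem:cdi} is modelled on the theory of semilinear equations with absorption. In Euclidean space that theory needs no condition at infinity~\cite{Brezis}, in contrast with Theorem~\ref{thm:class}(ii). Product test functions like those in~\eqref{eq:poisson} appear in the dualities of~\cite{AS}, and sub-Poissonian bounds for a continuum logistic model are studied in~\cite{FKKK}.

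\subsection{Overview of the proofs}

The coupling in~\cite{MOP} follows individual discrepancies through the birth and death events, which needs regularity of the rates. For Theorem~\ref{thm:main} we record only the first time at which two processes differ at each deme. A difference can reach a new deme only by migration, and deme $x$ sends out migrants at a rate proportional to $n_x$. It is therefore enough to bound $\int n_x\dd t$ from a stopping time onwards.

If an isolated deme is run on the clock $\int n_x\dd t$, then its size is dominated by the chain $Z$. Under Assumption~\ref{ass:E}, the expected clock time needed to descend to a high level is uniformly small. This bounds the expected number of migrants, however large the deme is. When the assumption fails, a large enough deme can fill its neighbour to any prescribed level in a short time, and iterating this gives Theorem~\ref{thm:converse}. In the logistic case we need a finer comparison. It uses a distance between two states of a deme which no death event can increase.

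\subsection{Glossary}

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Notation}&\textbf{Meaning}&\textbf{Introduced}\\
\midrule
$\X$&all configurations with finitely many particles per deme&Section~\ref{sec:model}\\
$b,d,\kappa$&per capita birth, death and migration rates&Section~\ref{sec:model}\\
$n_x(t)$&size of deme $x$ at time $t$&after~\eqref{eq:sde}\\
$\eta^\Lambda$&finite-volume process&after~\eqref{eq:sde}\\
$Z,T_M$&chain with rates $b,d$, and its hitting times&before Assumption~\ref{ass:E}\\
$\delta_n$&$\mathbf E_n[T_{n-1}]$&\eqref{eq:delta}\\
$\beta,\gamma$&$\deg q_-$ and $1+\beta$&Assumption~\ref{ass:P}, Section~\ref{sec:moments}\\
\bottomrule
\end{tabular}
\end{center}

\section{Construction under the entrance condition}\label{sec:entrance}

In this section Assumption~\ref{ass:E} holds. By Lemma~\ref{lem:chain}(i), the numbers $\delta_n=\mathbf E_n[T_{n-1}]$ satisfy
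\begin{equation}\label{eq:delta}
\sum_{n>M_0}\delta_n<\infty,\qquad d(n)\delta_n-b(n)\delta_{n+1}=1\quad(n>M_0).
\end{equation}

\begin{lemma}\label{lem:flux}
Finite-volume processes do not explode. For every $\eps>0$ there is $C_\eps$, depending only on $\eps,b,d,\kappa,\Delta$, such that every finite-volume process and every tempered solution satisfies
\begin{equation}\label{eq:flux}
\E\int_{\tau\wedge t}^tn_x(s)\dd s\le\eps\,\P(\tau\le t)+C_\eps\int_0^t\P(\tau\le s)\dd s
\end{equation}
for all $x\in G$, $t\ge0$ and stopping times $\tau$.
\end{lemma}

\begin{proof}
For $M\ge M_0$, put $\eps_M=\sum_{j>M}\delta_j$ and $f(n)=\sum_{M<j\le n}\delta_j$. Then $f$ is non-decreasing, $0\le f\le\eps_M$, and $\eps_M\to0$ as $M\to\infty$.

The total birth rate at $x$ is at most $n_xb(n_x)$. By~\eqref{eq:delta}, births and deaths therefore contribute at most $-n_x$ to the drift of $f(n_x)$ when $n_x>M$. They contribute at most $Mb(M)\eps_M$ when $n_x\le M$. Emigration cannot increase $f(n_x)$, and an immigrant increases it by at most $\eps_M$. Hence, with $C_M=M+Mb(M)\eps_M$, the drift of $f(n_x)$ is at most
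\[
C_M-n_x+\kappa\eps_M\sum_{y\sim x}n_y .
\]
Let $\tau\le\sigma$ be bounded stopping times and let $I_x=\E\int_\tau^\sigma n_x\dd s$. By localisation and monotone convergence,
\begin{equation}\label{eq:Irec}
I_x\le\eps_M\P(\tau<\sigma)+C_M\E[\sigma-\tau]+\kappa\Delta\eps_M\max_{y\sim x}I_y .
\end{equation}
Suppose that $I_x\le e^{A(1+|x|)}$ for some $A>0$ and all $x$. Iterating~\eqref{eq:Irec} with $M$ so large that $\kappa\Delta\eps_M<e^{-A}$ shows that $\sup_xI_x<\infty$. We may then take suprema in~\eqref{eq:Irec}. For every $M$ with $\kappa\Delta\eps_M\le1/2$, this gives
\begin{equation}\label{eq:Isup}
\sup_xI_x\le2\eps_M\P(\tau<\sigma)+2C_M\E[\sigma-\tau].
\end{equation}
Note that the right-hand side does not involve $A$.

For a finite-volume process, apply~\eqref{eq:Isup} with $\tau=0$ and with $\sigma$ the minimum of $t$ and the time of the $j$th event. Letting $j\to\infty$, we see that the expected number of migrations before both time $t$ and explosion is finite. Between migrations the demes evolve in isolation, and an isolated deme does not explode. Indeed, its rates are bounded while its size is at most $M_0$. Above $M_0$, the jump chain of its size is dominated by that of $Z$, which returns to $M_0$ almost surely. So the process does not explode, and $\sup_x\E\int_0^tn_x\dd s<\infty$.

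For a tempered solution, apply~\eqref{eq:Isup} with $\tau=t_0\in(0,t)$ and
\[
\sigma=t\wedge\inf\Big\{t'\ge t_0:\int_{t_0}^{t'}n_x\dd s>e^{A(1+|x|)}\text{ for some }x\Big\}.
\]
Almost surely $\sigma=t$ for all large $A$. Letting $A\to\infty$ and then $t_0\to0$ again gives $\sup_x\E\int_0^tn_x\dd s<\infty$.

In both cases we may now apply~\eqref{eq:Isup} to the stopping times $\tau\wedge t$ and $t$. Taking $M$ large gives~\eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\underline{Step (1): proof of (iii).}
Let $\tau_x=\inf\{t:\eta(t,x)\ne\eta'(t,x)\}$ and $p_x(t)=\P(\tau_x\le t)$. Take $|x|<R$. All events that affect $x$ are available in both processes, and the rate of an event depends only on the deme where it starts. Hence, at time $\tau_x$, a particle migrates to $x$ in exactly one of the processes, and it comes from a neighbour $y$ with $\tau_y<\tau_x$. Counting such migrations and using Lemma~\ref{lem:flux}, we obtain
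\[
p_x(t)\le\kappa\sum_{y\sim x}\E\int_{\tau_y\wedge t}^t(n_y+n_y')\dd s
\le2\kappa\sum_{y\sim x}\Big(\eps p_y(t)+C_\eps\int_0^tp_y(s)\dd s\Big).
\]
Choose $\eps=(4\kappa\Delta e^\lambda)^{-1}$ and put $P(t)=\sup_xe^{-\lambda|x|}p_x(t)\le1$. Using $p_x\le1$ for $|x|\ge R$, we get
\[
P(t)\le e^{-\lambda R}+\tfrac12P(t)+2\kappa\Delta e^\lambda C_\eps\int_0^tP(s)\dd s .
\]
Gr\"onwall's lemma gives (iii).

\medskip
\noindent\underline{Step (2): proof of (i).}
By (iii) and the Borel--Cantelli lemma, for each $x$ and $T$ the path $(\eta^{B_R}(t,x))_{t\le T}$ is almost surely constant in $R$ for large $R$. The limit $\eta$ is adapted and c\`adl\`ag. It solves~\eqref{eq:sde}, because the equation at $x$ involves only $x$ and its neighbours. By~\eqref{eq:flux} and Fatou's lemma, $\sum_x(2\Delta)^{-|x|}\int_0^Tn_x\dd t$ has finite mean, so $\eta$ is tempered.

By (iii), every tempered solution from $\be$ is the local limit of $\eta^\Lambda$ as $\Lambda\uparrow G$. This gives pathwise uniqueness. It also gives uniqueness in law, since the law of $\eta^\Lambda$ is determined by $\be$.

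\medskip
\noindent\underline{Step (3): proof of (ii).}
The law of $\eta$ is measurable in $\be$, as a limit of finite-volume laws. Let $\tau$ be a finite stopping time. Conditionally on $\mathcal F_\tau$, the process $\eta(\tau+\cdot)$ is a tempered solution from $\eta(\tau)$, driven by the shifted Poisson measures. Uniqueness in law now gives the strong Markov property.

If $\be^j\to\be$, then $\be^j=\be$ on any given ball for large $j$, so the solutions converge locally by (iii). Almost surely no deme changes at a given fixed time, and the Feller property follows.
\end{proof}

\section{Moment estimates}\label{sec:moments}

In this section Assumption~\ref{ass:P} holds, and $\gamma=1+\beta$. Since $b-d$ is bounded above, the total population of a finite-volume process has drift at most a constant times itself. So finite-volume processes do not explode and have finite means. Moreover,
\begin{equation}\label{eq:drift}
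n_x\text{ has drift at most }\ \kappa\sum_{y\sim x}n_y+C-cn_x^\gamma .
\end{equation}

\begin{lemma}\label{lem:cdi}
There is $C$, depending only on $b,d,\kappa,\Delta$, such that every finite-volume process, and every solution satisfying~\eqref{eq:class}, has $\E[n_x(t)]\le C(1+t^{-1/\beta})$ for all $x$ and $t>0$.
\end{lemma}

\begin{proof}
Fix $t_1>0$ and $\eps>0$, and put $h=\min\{1,t_1/2\}$ and $t_0=t_1-h$. By Egorov's theorem there is a deterministic $g$ with $\log^+g(x)=o(\gamma^{|x|})$ such that
\[
\sigma=t_1\wedge\inf\Big\{t\ge t_0:\int_{t_0}^tn_x\dd s>g(x)\text{ for some }x\Big\}
\]
equals $t_1$ with probability at least $1-\eps$.

Let $\varphi(t)=(t-t_0)^{\gamma/\beta}$. On $[t_0,t_1]$ we have $\varphi'=(\gamma/\beta)\varphi^{1/\gamma}$ and $\varphi\le\varphi^{1/\gamma}\le1$. Put $Q_x=h^{-1}\E\int_{t_0}^\sigma\varphi n_x^\gamma\dd t$. Applying~\eqref{eq:drift} to $\varphi n_x$, localising and using Fatou's lemma gives
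\begin{equation}\label{eq:Q}
\E[\varphi(\sigma)n_x(\sigma)]+chQ_x\le Ch+C\sum_{y\simeq x}\E\int_{t_0}^\sigma\varphi^{1/\gamma}n_y\dd t .
\end{equation}
The last expectation is at most $g(y)$, so $\ell_x:=\log(1+Q_x)=o(\gamma^{|x|})$. By H\"older's inequality, that expectation is also at most $hQ_y^{1/\gamma}$. Therefore
\[
\ell_x\le C+\gamma^{-1}\max_{y\simeq x}\ell_y .
\]
Iterating $r$ times and letting $r\to\infty$ gives $\ell_x\le C$, where $C$ does not depend on $g$ or $h$. Now~\eqref{eq:Q} yields $h^{\gamma/\beta}\E[n_x(t_1);\sigma=t_1]\le Ch$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
By Lemma~\ref{lem:cdi}, $\sum_x(2\Delta)^{-|x|}\int_{t_0}^{t_1}n_x\dd t$ has finite mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
The solution is the local limit of $\eta^\Lambda$. By Fatou's lemma it suffices to prove~\eqref{eq:poisson} in finite volume, and there we may assume that $0<\bar a<\infty$. By Young's inequality there are $a,A>0$, depending only on $q_\pm$, such that
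\begin{equation}\label{eq:young}
yq_+(u)-q_-(u)\le Ay^\beta-au^\beta\qquad(u\ge0,\ y\ge1).
\end{equation}
Define $\eps>0$ by $4N(4/(a\eps))^{1/\beta}=\bar a$, and put
\[
\lambda(s)=A+\frac2{s+\eps},\qquad\rho(s)=4N\Big(\frac{2\lambda(s)}a\Big)^{1/\beta}.
\]
Then $\rho(0)\ge\bar a$ and $-\rho'\le\lambda\rho/2$. Also $\rho(t)\le\varrho(t)$ for a suitable $C=C(q_+,q_-)$.

Let $(\Theta_x(s))_{x\in\Lambda,\,s\le t}$ solve
\[
\Theta_x'=-\kappa\sum_{y\in\Lambda,\,y\sim x}(\Theta_y-\Theta_x)+\lambda\Theta_x(1+\Theta_x)^\beta,\qquad\Theta_x(t)=\theta_x .
\]
In reversed time this is a heat equation with absorption, so the solution exists on $[0,t]$ and is non-negative. The sum $S=\sum_x\Theta_x$ satisfies
\[
S'=\lambda\sum_x\Theta_x(1+\Theta_x)^\beta\ge\lambda S .
\]

Consider $F(s)=\prod_{x\in\Lambda}(1+\Theta_x(s))^{n_x(s)}$. In its drift, the migration terms cancel the first term of $\Theta_x'$. Write $y_x=1+\Theta_x$ and $u_x=n_x/N$. By~\eqref{eq:young} and $\lambda\ge A$, the drift of $F$ is at most $F$ times
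\[
\sum_x\frac{n_x\Theta_x}{y_x}\big(y_xq_+(u_x)-q_-(u_x)+\lambda y_x^\beta\big)\le\sum_x\frac{Nu_x\Theta_x}{y_x}\big(2\lambda y_x^\beta-au_x^\beta\big).
\]
A summand on the right can be positive only if $u_x\le(2\lambda/a)^{1/\beta}y_x$. Hence the sum is at most $\rho S'/2$. The drift of $Y=Fe^{-\rho S}$ is therefore at most
\[
Y\big(-\tfrac12\rho S'-\rho'S\big)\le YS\big(-\tfrac12\lambda\rho-\rho'\big)\le0 .
\]
So $Y$ is a non-negative supermartingale, and $Y(0)\le e^{(\bar a-\rho(0))S(0)}\le1$. This proves~\eqref{eq:poisson}.

For the moments we use the usual Chernoff argument. Take $z=\log(1+p/\varrho(t))$, so that $\E[e^{zn_x(t)}]\le e^p$. Since $n^p\le(p/(ez))^pe^{zn}$, we get $\E[n_x(t)^p]^{1/p}\le p/z$. Finally, $p/z\le\varrho(t)+p/2$ because $\log(1+v)\ge v/(1+v/2)$ for $v\ge0$.
\end{proof}

\section{Construction for logistic rates}\label{sec:logistic}

In this section Assumption~\ref{ass:P} holds with $\beta=1$. Thus $b$ is a constant and $d$ is increasing. Fix $T\ge1$ and put $C_1=2b+4\kappa\Delta$. By Lemma~\ref{lem:cdi} there is $C_2$ such that all finite-volume processes and tempered solutions satisfy $\E[n_x(t)]\le C_2/(2t)$ for $t\le T$.

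We have $\int_0^T\min\{A,C_2/t\}\dd t\le C_2(1+\log^+(AT/C_2))$. Hence we can choose $k_0$ such that, for all $k\ge k_0$,
\begin{equation}\label{eq:step}
\int_0^T\min\Big\{(1+C_1)\tow(k+1)^2,\ \frac{C_2}t\Big\}\dd t\le\tow(k)^2,
\end{equation}
and also $2T(1+C_1)\tow(k+1)^2\le\tow(k+2)$.

\begin{lemma}\label{lem:towerbound}
Let $r\ge0$ and $k\ge k_0$ be integers, and suppose that $\|\be(x)\|\le\tow(k+(|x|-r)^+)$ for all $x$. Then every finite-volume process from $\be$ satisfies
\[
2T\,\E\Big[\sup_{t\le T}n_x(t)\Big]\le\tow(k+2)\qquad\text{for }|x|\le r .
\]
\end{lemma}

\begin{proof}
Let $H_j=\max_{|x|\le j}\E\int_0^Tn_x\dd t$. For $j\ge r$ and $|x|\le j$, counting births and arrivals at $x$ gives
\begin{equation}\label{eq:H}
\E\Big[\sup_{t\le T}n_x(t)\Big]\le\tow(k+j-r)+C_1H_{j+1}.
\end{equation}
By~\eqref{eq:step}, the bound $H_{j+1}\le\tow(k+j+1-r)^2$ therefore implies $H_j\le\tow(k+j-r)^2$. These bounds hold for large $j$, because $(H_j)$ is bounded in finite volume. Downward induction gives $H_{r+1}\le\tow(k+1)^2$, and~\eqref{eq:H} with $j=r$ finishes the proof.
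\end{proof}

\begin{lemma}\label{lem:compare}
Let each of $\eta,\eta'$ be a tempered solution, or a finite-volume process in a set containing $B_R$, with $\eta(0)=\eta'(0)$ on $B_R$. Let $\sigma\le T$ be a stopping time and let $0\le i\le R$ be an integer. Suppose that $\E\int_0^\sigma(n_x+n'_x)\dd t\le\tow(R-i)$ for all $x\in B_R$. Then, for $|x|<i$ and $j=i-|x|-1$,
\[
\P\big(\eta(t,x)\ne\eta'(t,x)\text{ for some }t\le\sigma\big)\le C_1\tow(k_0)^2\,\frac{(C_1T)^j}{j!}.
\]
\end{lemma}

\begin{proof}
With $u=\eta(t,x)$ and $u'=\eta'(t,x)$, define
\[
D^+=\sum_k(u_k-u'_k)^+,\qquad D^-=\sum_k(u'_k-u_k)^+,\qquad V_x(t)=\max\{D^+,D^-\}.
\]
Then $\|u-u'\|\le2V_x$ and $V_x\le n_x+n_x'$. An event that occurs in both processes leaves $V_x$ unchanged. An event that occurs in only one changes $V_x$ by at most $1$.

We claim that a death never increases $V_x$, for $|x|<R$. By symmetry, consider the death of a type-$k$ particle in $\eta$ only. This requires $d(\|u\|)u_k>d(\|u'\|)u'_k$. If $u_k>u'_k$, then $D^+$ decreases and $D^-$ is unchanged. Otherwise $d(\|u\|)>d(\|u'\|)$, so that $D^+-D^-=\|u\|-\|u'\|\ge1$. In that case $D^-$ increases by one, and the maximum is unchanged. This proves the claim.

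Births at $x$ in only one process occur at total rate at most $b\|u-u'\|\le2bV_x$. Migrations from or to $x$ in only one process occur at total rate at most $2\kappa\sum_{y\sim x}(V_x+V_y)$. Put $I_r(t)=\max_{|x|\le r}\E\int_0^{t\wedge\sigma}V_x\dd s$. Since $V_x(0)=0$ on $B_R$, we obtain
\begin{equation}\label{eq:V}
\E\Big[\sup_{s\le t\wedge\sigma}V_x(s)\Big]\le C_1I_{r+1}(t)\qquad(|x|\le r<R).
\end{equation}
We also have $\E[V_x(t)]\le C_2/t$. So by~\eqref{eq:step}, for $k\ge k_0$ and $r<R$, the bound $I_{r+1}(T)\le\tow(k+1)^2$ implies $I_r(T)\le\tow(k)^2$. Start from $I_R(T)\le\tow(\max\{R-i,k_0\})^2$ and apply this $(R-i-k_0)^+$ times. Since $I_r$ is non-decreasing in $r$, we get $I_i(T)\le\tow(k_0)^2$.

Finally, \eqref{eq:V} gives $I_r(t)\le C_1\int_0^tI_{r+1}(s)\dd s$. Hence $I_{|x|+1}(T)\le\tow(k_0)^2(C_1T)^j/j!$. One more use of~\eqref{eq:V} completes the proof, because $V_x\ge1$ whenever the two processes differ at $x$.
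\end{proof}

We will also use the following consequence of Markov's inequality and the Borel--Cantelli lemma. If $g$ is a random function with $\E[g(x)]\le\tow(\ell_{|x|})$, then almost surely $g(x)\le(2\Delta)^{|x|}\tow(\ell_{|x|})$ for all but finitely many $x$. For these $x$,
\begin{equation}\label{eq:BC}
\log^*g(x)\le1+\max\big\{\ell_{|x|},\ \log^*\big((2\Delta)^{|x|}\big)\big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:logistic}(i)]
Let $k(r)$ be the least $k$ for which the hypothesis of Lemma~\ref{lem:towerbound} holds. Since $\|\be(\cdot)\|$ is sub-tower, $r-k(r)\to\infty$. Lemma~\ref{lem:compare} applies to any two finite-volume processes in sets containing $B_R$, with $\sigma=T$ and $i=R-k(R)-2\to\infty$. So $(\eta^\Lambda)$ is Cauchy for local convergence.

Along a sufficiently sparse sequence of balls, the path at each deme on each bounded time interval is almost surely eventually constant. As in Section~\ref{sec:entrance}, the limit is a solution. By Fatou's lemma it inherits the bounds of Lemmas~\ref{lem:cdi} and~\ref{lem:towerbound}. Hence it is tempered, and by~\eqref{eq:BC} its supremum over $[0,T]$ is sub-tower. If $\sup_j\|\be^j(\cdot)\|$ is sub-tower, then one function $k(r)$ serves for all $j$, and Lemma~\ref{lem:compare} gives the continuity statement.

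Let $\eta$ and $\eta'$ be two solutions from $\be$ with the two stated properties, and let $\eps>0$. By Egorov's theorem there is a deterministic sub-tower function $g$ such that
\[
\sigma=T\wedge\inf\Big\{t:\int_0^t(n_x+n'_x)\dd s>g(x)\text{ for some }x\Big\}
\]
equals $T$ with probability at least $1-\eps$. Lemma~\ref{lem:compare}, with $R\to\infty$ and $i\to\infty$, shows that $\eta=\eta'$ up to time $\sigma$. Thus every such solution is the local limit of $\eta^\Lambda$, which gives both forms of uniqueness. The two properties survive a shift by a finite stopping time, so the strong Markov property follows as in Section~\ref{sec:entrance}.
\end{proof}

\section{Mass arriving from infinity}\label{sec:infinity}

\subsection{Non-existence}

The next lemma is one step of the cascade. It applies to arbitrary solutions.

\begin{lemma}\label{lem:cascade}
Suppose that $0\le b_*\le s_*b$ and that $(b_*,d)$ fails Assumption~\ref{ass:E}. For $A\in\N$ and $\eps\in(0,1)$ there is an integer $\Psi(A,\eps)$ with the following property. For every solution, all $x\sim y$ and every stopping time $\sigma$, on the event $\{\sigma<\infty,\ n_x(\sigma)\ge\Psi(A,\eps)\}$,
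\[
\P\big(n_y(t)\ge A\text{ for some }t\in[\sigma,\sigma+\eps]\ \big|\ \mathcal F_\sigma\big)\ge1-\eps .
\]
For logistic rates and $b_*=0$, one can take $\Psi(A,1/A)\le e^{CA^2}$ for $A\ge2$.
\end{lemma}

\begin{proof}
Put $\tilde d=d+\kappa\Delta$ and
\[
D=\max_{n\le A}n\tilde d(n),\qquad\ell=\frac{4A}{\kappa\eps},\qquad M=\big\lceil\ell(D+1/\eps)\big\rceil .
\]
Let $h(n)=\mathbf E_n[e^{-T_M}]$ for the chain with rates $(b_*,\tilde d)$. Then $h$ is non-increasing on $[M,\infty)$, $h(M)=1$, and
\[
b_*(n)\big(h(n+1)-h(n)\big)+\tilde d(n)\big(h(n-1)-h(n)\big)=h(n)\qquad(n>M).
\]
By Lemma~\ref{lem:chain}(iii), we can choose $\Psi=\Psi(A,\eps)>M$ with $e^\ell h(\Psi)\le\eps/2$.

Condition on $\mathcal F_\sigma$ throughout. Let $\sigma_1$, $\sigma_2$ and $\sigma_3$ be the first times from $\sigma$ onwards at which $\int_\sigma^tn_x\dd s=\ell$, $n_x=M$ and $n_y\ge A$ respectively. Let $\sigma^*$ be their minimum. Then $\sigma^*-\sigma\le\ell/M\le\eps$.

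The size $n_x$ increases at rate at least $n_xb_*(n_x)$ and decreases at rate at most $n_x\tilde d(n_x)$. Hence $h(n_x(t))\exp(-\int_\sigma^tn_x\dd s)$ is a supermartingale on $[\sigma,\sigma^*]$. It follows that
\[
\P(\sigma^*=\sigma_2)\le e^\ell h(\Psi)\le\eps/2 .
\]
On $[\sigma,\sigma^*)$, the drift of $n_y\wedge A$ is at least $\kappa n_x-D$. Therefore
\[
\kappa\ell\,\P(\sigma^*=\sigma_1)\le\kappa\,\E\int_\sigma^{\sigma^*}n_x\dd s\le A+\frac{D\ell}M\le2A,
\]
so that $\P(\sigma^*=\sigma_1)\le\eps/2$. Thus $\sigma^*=\sigma_3$ with probability at least $1-\eps$.

In the logistic case with $b_*=0$, we have $\tilde d(j)\le Cj$ for $j\ge1$, so
\[
h(n)=\prod_{j=M+1}^n\Big(1+\frac1{\tilde d(j)}\Big)^{-1}\le\Big(\frac{M+1}{n+1}\Big)^c .
\]
For $\eps=1/A$ we have $\ell=4A^2/\kappa$ and $M\le CA^4$, which gives the last claim.
\end{proof}

Suppose that $A_{r+1}\ge\Psi(A_r,\eps_r)$ for all $r\ge0$, with $\sum_r\eps_r\le1/2$. Applying Lemma~\ref{lem:cascade} successively along a shortest path from $x$ to $o$ shows that, for every solution from $\be$,
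\begin{equation}\label{eq:chain}
\|\be(x)\|\ge A_{|x|}\text{ for some }x\quad\Longrightarrow\quad\P\Big(\sup_{t\le1}n_o(t)\ge A_0\Big)\ge\frac12 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $b_*=s_*b$. For each $k\in\N$, let $A^k_0=k$ and $A^k_{r+1}=\Psi(A^k_r,2^{-r-2})$. Choose distinct demes $x_k$, and choose $\be$ with $\|\be(x_k)\|\ge A^k_{|x_k|}$ for all $k$. By~\eqref{eq:chain}, any solution from $\be$ has $\sup_{t\le1}n_o(t)=\infty$ with probability at least $1/2$. This is impossible for a c\`adl\`ag process.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Part (i) follows from Theorems~\ref{thm:main} and~\ref{thm:converse}, since $s_*=1$. For (ii), if the series converges then Assumption~\ref{ass:E} holds by Lemma~\ref{lem:chain}(ii). If it diverges, then $(s_*b,d)$ fails that assumption by Lemma~\ref{lem:chain}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logistic}(ii)]
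Since $\sum1/d(n)$ diverges, we may take $b_*=0$ in Lemma~\ref{lem:cascade}. Put
\begin{equation}\label{eq:Ar}
A_r=\big\lceil\tow(r+k)^{1/3}\big\rceil,\qquad\eps_r=1/A_r .
\end{equation}
For all large $k$ we have $\log A_{r+1}\ge\tow(r+k)/3\ge CA_r^2$ for every $r$, and $\sum_r\eps_r\le1/2$. By hypothesis, for each $k$ there is an $x$ with $\|\be(x)\|\ge A_{|x|}$. So~\eqref{eq:chain} applies for all large $k$. As $A_0\to\infty$ with $k$, we reach the same contradiction as before.
\end{proof}

\subsection{Monotone limits and non-uniqueness}

In this subsection the model is single-type and Assumption~\ref{ass:P} holds. We identify configurations with elements of $\N_0^G$.

Finite-volume processes then preserve the order of their initial configurations. Indeed, each Poisson point moves a given deme by at most one, and in a fixed direction. At a deme where two ordered processes agree, they share all births, deaths and emigrations, and every immigration in the smaller process also occurs in the larger. The order passes to local limits.

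\begin{lemma}\label{lem:monotone}
Let $(\zeta^j)$ be a monotone sequence of adapted c\`adl\`ag $\N_0^G$-valued processes, with
\[
\sup_j\E\Big[\sup_{t\le T}\zeta^j(t,x)\Big]<\infty\qquad\text{for all }x\text{ and }T .
\]
Suppose that, for each $x$ and all large $j$, $\zeta^j$ satisfies~\eqref{eq:sde} at $x$ from its own initial value, possibly with an additional Poisson stream of immigrants that does not depend on $j$. Then $\zeta^j$ converges locally to a process satisfying the same equations.
\end{lemma}

\begin{proof}
By monotonicity, $\sup_j\sup_{t\le T}\zeta^j(t,y)$ is almost surely finite for each $y$. So there is one finite random set of times that contains all jump times of $\zeta^j(\cdot,x)$ in $[0,T]$, for all large $j$. These paths are thus described by a bounded monotone sequence of integer vectors, and such a sequence is eventually constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logistic}(iii) and Theorem~\ref{thm:class}(iii)]
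Suppose that $\log^*\be(x)\le|x|+K$ for all $x$. Lemma~\ref{lem:towerbound} applies with $k=r+\max\{K,k_0\}$ to every configuration below $\be$. By Lemma~\ref{lem:monotone}, the solutions from $\be\one_{B_j}$ increase to a solution from $\be$. Together with Theorem~\ref{thm:logistic}(ii), this proves Theorem~\ref{thm:logistic}(iii).

Now fix a large $k$ in~\eqref{eq:Ar}. Let $\zeta^j$ be the solution just constructed from $x\mapsto A_{|x|}\one_{\{|x|\ge j\}}$. These processes decrease in $j$, and they converge locally to a solution $\zeta$ from the empty configuration. By~\eqref{eq:chain}, $\P(\sup_{t\le1}\zeta(t,o)\ge A_0)\ge1/2$. The process $\zeta$ inherits the bounds of Lemmas~\ref{lem:cdi} and~\ref{lem:towerbound}. So it is tempered, and~\eqref{eq:BC} gives the stated growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
Choose $C_0$ with $n(d(n)+\kappa\Delta)\le C_0n^\gamma$ for all $n$. Define
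\[
m_0=1,\qquad m_{r+1}=\big\lceil\kappa^{-1}(C_0+1)2^{r+2}m_r^\gamma\big\rceil .
\]
Then $m_r\le\exp(K\gamma^r)$ for some $K>0$. Attach to each deme $x$ an independent Poisson process of rate $\kappa m_{|x|+1}$.

For $R\le R'$, let $\zeta^{R,R'}$ start empty and evolve in $B_{R'}$, with two changes. Particles that jump out of $B_{R'}$ are deleted. Each deme with $R\le|x|\le R'$ receives an extra particle at the times of its attached process. By the order argument above, $\zeta^{R,R'}$ increases with $R'$ and decreases with $R$. Write $\zeta_x(t)=\zeta^{R,R'}(t,x)$.

\medskip
\noindent\underline{Step (1): upper bound.}
By~\eqref{eq:drift} and Jensen's inequality, $u_x=\E[\zeta_x]$ satisfies
\[
u_x'\le\kappa\sum_{y\sim x}u_y+\kappa m_{|x|+1}+C-cu_x^\gamma .
\]
Let $U_r=C'\exp(K\gamma^r)$. Since $U_r^\gamma=(C')^{\gamma-1}U_{r+1}$, the function $U_{|x|}$ is a supersolution when $C'$ is large. The comparison principle for this finite cooperative system gives $u_x\le U_{|x|}$. Integrating the drift bound then gives $\E\int_0^T\zeta_x^\gamma\dd t\le CTU_{|x|+1}$. Since $nb(n)\le Cn^\gamma$, counting births and arrivals yields
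\begin{equation}\label{eq:U}
\E\Big[\sup_{t\le T}\zeta_x(t)\Big]\le CTU_{|x|+1},
\end{equation}
uniformly in $R$ and $R'$.

\medskip
\noindent\underline{Step (2): lower bound.}
Take a path $o=x_0,\dots,x_R$ with $|x_r|=r$. For $r<R$, let $E_r(t)$ be the event that $\zeta_{x_r}(t)<m_r$ and $\zeta_{x_{r+1}}(t)\ge m_{r+1}$. Let $E_R(t)$ be the event that $\zeta_{x_R}(t)<m_R$. For every $r\le R$, the drift of $\zeta_{x_r}\wedge m_r$ is at least $\kappa m_{r+1}\one_{E_r(t)}-C_0m_r^\gamma$. Hence
\[
\int_0^1\P(E_r(t))\dd t\le\frac{m_r+C_0m_r^\gamma}{\kappa m_{r+1}}\le2^{-r-2}.
\]
If $\zeta_o(t)=0$, then one of these events occurs. Therefore $\int_0^1\P(\zeta_o(t)=0)\dd t\le1/2$.

\medskip
\noindent\underline{Step (3): the limit.}
By~\eqref{eq:U} and Lemma~\ref{lem:monotone}, we can let $R'\to\infty$ and then $R\to\infty$. The limit has no extra immigrants, so it is a solution from the empty configuration. It is non-zero by Step~(2). Its growth bound follows from~\eqref{eq:U} and the Borel--Cantelli lemma.
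\end{proof}

\section{The weighted state space}\label{sec:S}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
\noindent\underline{Step (1): local convergence.}
Apart from its frozen particles, $\eta^n$ is a finite-volume process for the kernel $\pi_n(j,k)=\pi(j,k)\one_{\{k\le K_n\}}$. The bounds in Theorem~\ref{thm:main}(iii) and in Lemmas~\ref{lem:towerbound} and~\ref{lem:compare} do not depend on the kernel. Fix $x$ and $T$, and take $R$ large. With high probability, uniformly in large $n$, the process $\eta^n$ agrees at $x$ on $[0,T]$ with the process in $B_R$ that has kernel $\pi_n$. For fixed $R$, the latter almost surely equals $\eta^{B_R}$ on $[0,T]$ for large $n$, because $\eta^{B_R}$ uses only finitely many types by time $T$. Hence $\eta^n\to\eta$ locally.

\medskip
\noindent\underline{Step (2): tails.}
For $R\ge1$, put $w_x^R=w_x\min\{1,(1+|x|)/R\}$ and $W^R(\xi)=\sum_xw^R_x\|\xi(x)\|$. The ratios $w_y^R/w_x^R$ for $y\sim x$ are bounded uniformly in $R$, and $b-d$ is bounded above. So $e^{-Ct}W^R(\eta^\Lambda(t))$ is a non-negative supermartingale, with $C$ independent of $R$, $\Lambda$ and the kernel. It follows that
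\begin{equation}\label{eq:tail}
\P\Big(\sup_{t\le T}W^R(\eta^\Lambda(t))>\eps\Big)\le\frac{e^{CT}W^R(\be)}\eps,\qquad\E\big[W^1(\eta^\Lambda(t))\big]\le e^{Ct}W^1(\be).
\end{equation}
Both bounds pass to the local limit $\eta$. Moreover $W^R(\be)\to0$ as $R\to\infty$.

Together with Step~(1), this gives $\sup_{t\le T}d_\cS(\eta^n(t),\eta(t))\to0$ in probability. In particular, $\eta$ is c\`adl\`ag in $\cS$. If $\be^j\to\be$ in $\cS$, then the $\be^j$ have a common quadratic bound, and $\sup_jW^R(\be^j)\to0$. The same argument gives uniform convergence in probability of the solutions, and hence the Feller property. The strong Markov property is already known.

\medskip
\noindent\underline{Step (3): the martingale problem.}
Let $J_x$ be the number of events that start at $x$ during $[0,T]$. Since $b+d\le2(d-b)+C$, the drift of $n_x$ gives
\[
\E[J_x]\le C\Big(\|\be(x)\|+\sum_{y\simeq x}\E\int_0^Tn_y\dd t\Big).
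\]
So $\sum_xw_x\E[J_x]<\infty$ by~\eqref{eq:tail}.

Let $\phi\in\mathscr C_*$. The increment of $\phi(\eta(\cdot)\one_{B_R})$ over $[0,t]$ is the sum of its jumps, and an event at $x$ contributes at most $Cw_x$ in absolute value. By continuity of $\phi$ and dominated convergence, the increment of $\phi(\eta(\cdot))$ is also the sum of its jumps. Compensating this sum gives the process in the statement. It is a square-integrable martingale, because its bracket at time $T$ has mean at most $C\sum_xw_x^2\E[J_x]$.

Conversely, $\mathscr C_*$ contains every bounded function of finitely many demes. By Lemma~\ref{lem:mp}, a c\`adl\`ag $\cS$-valued solution of the martingale problem can therefore be realised as a solution of~\eqref{eq:sde}. Its paths satisfy $\sup_{t\le T}n_x(t)=O(|x|^2)$. So the uniqueness in Theorem~\ref{thm:main}(i) or Theorem~\ref{thm:logistic}(i) applies.
\end{proof}

\appendix
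\section{Appendix}

\subsection{Birth-death chains}

\begin{lemma}\label{lem:chain}
\begin{enumerate}[(i)]
\item Assumption~\ref{ass:E} implies~\eqref{eq:delta}, and hence $\sum_{n>M_0}1/d(n)<\infty$.
\item Suppose that $d(n)>0$ and $b(n)\le\rho d(n)$ for $n>M$. Assumption~\ref{ass:E} holds if $\rho<1$ and $\sum_{n>M}1/d(n)<\infty$. It also holds if $\rho=1$ and $\sum_{n>M}n/d(n)<\infty$.
\item If $(b,d)$ fails Assumption~\ref{ass:E} and $a>0$, then the chain with rates $(b,d+a)$ satisfies $\mathbf E_n[e^{-T_M}]\to0$ as $n\to\infty$, for every $M\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The chain moves by unit steps, so $\mathbf E_n[T_{M_0}]=\sum_{M_0<j\le n}\delta_j$. Conditioning on the first jump gives the identity in~\eqref{eq:delta}, which implies $\delta_n\ge1/d(n)$.

(ii) The numbers $\hat\delta_n=\sum_{j\ge n}\rho^{j-n}/d(j)$ are summable over $n>M$, and $d(n)\hat\delta_n-b(n)\hat\delta_{n+1}\ge1$. So $\sum_{M<j\le Z}\hat\delta_j$ has drift at most $-1$ while $Z>M$. As $b\le d$ above $M$, the jump chain reaches $M$ almost surely. Hence $\mathbf E_n[T_M]\le\sum_{j>M}\hat\delta_j$.

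(iii) Suppose that the conclusion fails for some $M$. Since $\mathbf E_n[e^{-T_M}]$ is non-increasing in $n$, there are $t,p>0$ with $\mathbf P_n(T_M\le t)\ge p$ for all $n>M$. L\'evy's zero-one law, applied to the jump chain, shows that $T_M<\infty$ almost surely. The Markov property then gives $\mathbf P_n(T_M>kt)\le(1-p)^k$. So $(b,d+a)$ satisfies Assumption~\ref{ass:E}. Let $\tilde\delta_n$ be the corresponding numbers in~\eqref{eq:delta}.

Choose $M'\ge M$ with $a\tilde\delta_n\le1/2$ for $n>M'$. Then $d(n)\tilde\delta_n-b(n)\tilde\delta_{n+1}\ge1/2$ for $n>M'$. Thus, for the chain $Z$ with rates $(b,d)$, the minimum of $T_{M'}$ and the explosion time has mean at most $2\sum_{n>M'}\tilde\delta_n$.

The chain with rates $(b,d+a)$ is obtained by adding downward jumps at the times of an independent Poisson process of rate $a$. If $Z$ could explode before $T_{M'}$, then with positive probability it would do so before the first added jump. The second chain would then explode before reaching $M$, which we have excluded. So $(b,d)$ satisfies Assumption~\ref{ass:E}, a contradiction.
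\end{proof}

\subsection{The martingale problem}

The following is a standard Poisson embedding argument; compare~\cite{BrM}.

\begin{lemma}\label{lem:mp}
A c\`adl\`ag $\X$-valued process $\eta$ has the law of a solution of~\eqref{eq:sde} if and only if $\phi(\eta(t))-\int_0^t\mathcal L\phi(\eta(s))\dd s$ is a local martingale for every bounded $\phi$ that depends on finitely many demes.
\end{lemma}

\begin{proof}
Along a c\`adl\`ag path, the total rate of the events that affect a finite set is bounded on bounded time intervals. So necessity follows by compensating the Poisson integrals.

For sufficiency, take a finite $\Lambda$ and distinct $\xi,\xi'\in U^\Lambda$, and let $\phi$ be the indicator that the configuration equals $\xi'$ on $\Lambda$. Integrate $\one_{\{\eta(s-)|_\Lambda=\xi\}}$ against the local martingale of $\phi$. This shows that transitions of $\eta|_\Lambda$ from $\xi$ to $\xi'$ have intensity equal to the total rate of the events that cause them. In particular, transitions caused by no event do not occur. Letting $\Lambda\uparrow G$, we see that each jump of $\eta$ equals $v_e$ for exactly one $e$, and that such jumps have intensity $c_e(\eta(t-))$.

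Now enlarge the probability space. At each jump $v_e$, place a point of $\mathcal N_e$ at an independent uniform height in $[0,c_e(\eta(t-))]$. Above the graph of $t\mapsto c_e(\eta(t-))$, add the points of an independent Poisson measure. The family $(\mathcal N_e)$ is then an integer-valued random measure whose compensator is Lebesgue measure in each component. A random measure with such a deterministic compensator is Poisson~\cite[Theorem~II.4.8]{JS}, and~\eqref{eq:sde} holds by construction.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AAJ} E.~Andjel, I.~Armend\'ariz and M.~Jara. Zero-range processes with rapidly growing rates. arXiv:2004.12410.

\bibitem{ABL} O.~Angel, N.~Berestycki and V.~Limic. Global divergence of spatial coalescents. \emph{Probab. Theory Related Fields} 152, 2012. arXiv:0909.4859.

\bibitem{AS} S.~R.~Athreya and J.~M.~Swart. Systems of branching, annihilating, and coalescing particles. \emph{Electron. J. Probab.} 17, 2012. arXiv:1203.6477.

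\bibitem{BRSS} M.~Bal\'azs, F.~Rassoul-Agha, T.~Sepp\"al\"ainen and S.~Sethuraman. Existence of the zero range process and a deposition model with superlinear growth rates. \emph{Ann. Probab.} 35, 2007.

\bibitem{BM} J.~van den Berg and C.~Maes. Disagreement percolation in the study of Markov fields. \emph{Ann. Probab.} 22, 1994.

\bibitem{BrM} P.~Br\'emaud and L.~Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24, 1996.

\bibitem{Brezis} H.~Brezis. Semilinear equations in $\mathbb R^N$ without condition at infinity. \emph{Appl. Math. Optim.} 12, 1984.

\bibitem{Chen} M.-F.~Chen. \emph{From Markov Chains to Non-Equilibrium Particle Systems}. World Scientific, second edition, 2004.

\bibitem{DDL} W.-D.~Ding, R.~Durrett and T.~M.~Liggett. Ergodicity of reversible reaction diffusion processes. \emph{Probab. Theory Related Fields} 85:13--26, 1990.

\bibitem{FKKK} D.~Finkelshtein, Y.~Kondratiev, Y.~Kozitsky and O.~Kutoviy. The statistical dynamics of a spatial logistic model and the related kinetic equation. arXiv:1401.0557.

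\bibitem{FE} F.~Foutel-Rodier and A.~M.~Etheridge. The spatial Muller's ratchet: surfing of deleterious mutations during range expansion. \emph{Theor. Popul. Biol.} 135, 2020.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem{LP} V.~Le and E.~Pardoux. Height and the total mass of the forest of genealogical trees of a large population with general competition. arXiv:1410.5581.

\bibitem{LS} T.~M.~Liggett and F.~Spitzer. Ergodic theorems for coupled random walks and other systems with locally interacting components. \emph{Z. Wahrsch. Verw. Gebiete} 56, 1981.

\bibitem{MOP} J.~L.~de Oliveira Madeira, M.~Ortgiese and S.~Penington. Existence, uniqueness and moment bounds for a spatial model of Muller's ratchet. arXiv:2603.06468, 2026.

\bibitem{MOP2} J.~L.~de Oliveira Madeira, M.~Ortgiese and S.~Penington. A functional law of large numbers for a spatial model of Muller's ratchet. arXiv:2603.06478, 2026.

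\bibitem{Muller} H.~J.~Muller. The relation of recombination to mutational advance. \emph{Mutat. Res.} 1, 1964.

\end{thebibliography}

\end{document}
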